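\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Perp}{{\perp}}
\newcommand{\tPerp}{{\widetilde\perp}}
\newcommand{\Pnalg}{P_n^{\mathrm{alg}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tfib}{tfib}
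\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The remainder of an arbitrary functor]
{A Cotriple Model for the Remainder\\ of an Arbitrary Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mauer-Oats identified the fiber of the algebraic Goodwillie
approximation $F\to\Pnalg F$ with the realization of the cotriple
resolution built from the $(n+1)^{\text{st}}$ cross effect $\Perp$,
when $F$ is reduced and takes values in connected spaces or grouplike
$H$-spaces. We treat arbitrary $F$. The statement is then false as it
stands, and we repair it in two ways. First, we construct a cotriple
$\tPerp$, a finite limit of iterated cross effects, which computes the
fiber for every $F$. Second, we show that $\Perp$ itself computes the
fiber once $F$ has been moved $n$ steps along Goodwillie's
stabilization sequence, and that $n$ steps are needed for every $n$.
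The method also models the remainder of the topological Goodwillie
tower of any stably $n$-excisive functor at any pointed space.
\end{abstract}

\maketitle

\section{Introduction}

Taylor's theorem is useful because it comes with a formula for the
error. In Goodwillie's calculus \cite{Cal2,Cal3} the error is the
homotopy fiber of $F\to P_nF$, and one would like to resolve it by
cross effects.

Johnson and McCarthy \cite{JM} did this for functors to abelian
categories, using the fact that the diagonal $\Perp$ of the
$(n+1)^{\text{st}}$ cross effect is a cotriple. Mauer-Oats \cite{MO}
treated functors to spaces. He defined an approximation $\Pnalg F(X)$
depending only on the values of $F$ on coproducts of $X$. For reduced
$F$ with connected values or group values, he proved that
\begin{equation}\label{eq:MO}
 |\Perp^{*+1}F(X)|\to F(X)\to\Pnalg F(X)
\end{equation}
is a fibration sequence, surjective on $\pi_0$. When $F$ is analytic
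and $X$ is sufficiently connected, the base agrees with $P_nF(X)$
\cite{MOthesis}. Bauer, Johnson and McCarthy \cite{BJM} later proved an
unbased version for functors to spectra. They identify the fiber of
Goodwillie's map $F\to T_nF$ with a relative cross effect, and
Eldred's appendix to their paper compares skeleta of the resolution
with the iterates of $T_n$.

For general functors to spaces, \eqref{eq:MO} is not a fibration
sequence. If $F$ takes coproducts to products, its cross effects
vanish, while $F\to\Pnalg F$ is a group completion and can have a
large fiber. In fact no cotriple acting on $F$ itself gives the right
answer for all $F$ (Proposition~\ref{prop:no-go}).

Our main theorem has no hypothesis on $F$ or $X$. Let $G$ be the
prolongation to finite complexes of the functor $J\mapsto F(X\wedge J)$
on finite pointed sets. We show that
\[
 \tPerp G(Y)=\lim_{U\subset V\subset\{1,\dots,n+1\}}\Perp^{U}G(Y*V)
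\]
defines a cotriple, where $\Perp^U$ is the $|U|$-fold iterate of
$\Perp$, and that
\[
 |\tPerp^{*+1}G(S^0)|\to F(X)\to\Pnalg F(X)
\]
is always a fibration sequence. Under the hypotheses of \cite{MO} it
reduces to \eqref{eq:MO}, of which we give an independent proof.

One may instead keep $\Perp$ and replace $F(X)$ by $T_n^kG(S^0)$. We
show that the whole conclusion of \cite{MO}, including surjectivity on
$\pi_0$, then holds for all $F$ if and only if $k\ge n$.

Iterating the passage from $\Perp$ to $\tPerp$ gives a model for the
fiber of $F(X)\to P_nF(X)$ whenever $F$ is stably $n$-excisive. Here
$F$ need not commute with realizations, and $X$ need not be connected.
The number of iterations depends on $F$. Some such dependence is
forced, since no product-preserving cotriple works for all functors.

\subsection{Organization of the paper}
After the conventions in \S\ref{sec:prelim}, the results are stated in
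\S\ref{sec:main}. Facts about cubes and hypercovers are collected in
\S\ref{sec:technical}, and \S\ref{sec:connectivity} estimates the
connectivity of the remainder. The cotriple is constructed in
\S\ref{sec:cotriple}. We resolve the remainder at connected complexes
in \S\ref{sec:case1}, and reduce the general case to that one in
\S\ref{sec:case2}. Finally, \S\ref{sec:sharp} shows that the bound
$k\ge n$ is sharp, and \S\ref{sec:no-go} proves the two nonexistence
statements.

\section{Preliminaries}\label{sec:prelim}

We use the language of $\infty$-categories \cite{HTT,HA}, so limits,
colimits, fibers and realizations are homotopy invariant, and cotriples
are homotopy coherent. A homotopy functor is regarded as a functor of
$\infty$-categories. It is not assumed to be reduced or to satisfy the
limit axiom.

A space is \emph{$c$-connective} if it is $(c-1)$-connected, and a map
is $c$-connective if all of its fibers are. Thus a $0$-connective map is
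one that is surjective on $\pi_0$. We write $\tfib$ for the total fiber
of a cube, and $[r]$ for $\{0,\dots,r\}$ with basepoint $0$.

Let $\W$ be the category of finite pointed spaces,
$\Gamma\subset\W$ the full subcategory of finite pointed sets, and $\V$
the category of functors from $\W$ to pointed spaces. By a
\emph{$\Gamma$-space} we mean any functor from $\Gamma$ to pointed
spaces.

Fix $n\ge1$, and let $\PP$ be the poset of subsets of
$\{1,\dots,n+1\}$. For $U\in\PP$, let $S(U)$ be the cofiber of
$U_+\to S^0$. Then $S(\emptyset)=S^0$, every other $S(U)$ is a connected
graph, and $Y\wedge S(U)$ is the join $Y*U$. For $G\in\V$ put
\begin{gather*}
 TG(Y)=\lim_{U\ne\emptyset}G(Y\wedge S(U)),\qquad PG=\colim_i T^iG,\\
 \Phi G=\fib(G\to TG),\qquad RG=\fib(G\to PG).
\end{gather*}
Here $T$ and $P$ are Goodwillie's $T_n$ and $P_n$, and $RG$ is the
\emph{remainder}. The map $G\to PG$ is the universal map to an
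$n$-excisive functor, and $P$ commutes with finite limits and with $T$
(\cite[\S1]{Cal3}, \cite[\S6.1.1]{HA}). In particular
\begin{equation}\label{eq:TkR}
 \fib(T^kG\to PG)\simeq RT^kG\simeq T^kRG .
\end{equation}

\section{The Main Theorem}\label{sec:main}

We first recall the constructions of \cite{MO}.

\begin{definition}[$\Perp$, $\epsilon$]
Let $\Perp G(Y)=\tfib_{U\in\PP}\,G\bigl(\bigvee_{i\notin U}Y\bigr)$,
where the maps of the cube collapse summands. The fold map induces
$\epsilon:\Perp G\to G$.
\end{definition}

The cube of wedges is strongly co-Cartesian, so $\Perp$ takes
$n$-excisive functors to the trivial functor.

\begin{definition}[$L$]
For a $\Gamma$-space $\sF$, let $L\sF\in\V$ be its left Kan extension.
Thus $L\sF(|I_\bullet|)\simeq|\sF(I_\bullet)|$ for every finite pointed
simplicial set $I_\bullet$. We say that $H\in\V$ \emph{commutes with
realizations} if $|H(Y\wedge I_\bullet)|\to H(Y\wedge|I_\bullet|)$ is an
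equivalence for all such $I_\bullet$ and all $Y\in\W$. Every $L\sF$ has
this property.
\end{definition}

\begin{definition}[$\Pnalg F$, $F^{(k)}$]
Let $F$ be a homotopy functor from pointed spaces to pointed spaces, and
write $F_X=F(X\wedge-)$. With $G=L(F_X|_\Gamma)$, put
\[
 \Pnalg F(X)=PG(S^0),\qquad F^{(k)}(X)=T^kG(S^0).
\]
We say that $F$ has \emph{connected values} on coproducts of $X$ if
$F_X|_\Gamma$ takes values in connected spaces, and \emph{group values}
if $F_X|_\Gamma$ lifts to grouplike $A_\infty$-spaces.
\end{definition}

Thus $F^{(0)}=F$ and $\colim F^{(k)}=\Pnalg F$. For $J\in\Gamma$ we have
$F^{(k)}(X\wedge J)\simeq T^kG(J)$, so the iterated cross effects of
$F^{(k)}$ at $X$ are those of $T^kG$ at $S^0$.

\begin{definition}[$\tPerp$]\label{def:tilde}
For $U\in\PP$, let $\Perp^U$ be the composite of copies of $\Perp$
indexed by $U$. For $U\subset U'$, the counit $\epsilon$ gives a map
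$\Perp^{U'}\to\Perp^U$. Define
\[
 \tPerp G(Y)=\lim_{U\subset V}\Perp^UG(Y\wedge S(V)),
\]
where $U,V\in\PP$ and the maps of the diagram shrink $U$ and enlarge $V$.
\end{definition}

In \S\ref{sec:cotriple} we show that $\tPerp$ is a cotriple which
receives a map of cotriples from $\Perp$. The construction can be
repeated, giving cotriples
$\Perp_{[0]}=\Perp$, $\Perp_{[1]}=\tPerp$, $\Perp_{[2]},\dots$.

\begin{example}
Let $n=1$, and suppose that $F$ takes finite coproducts to products.
Then $\Perp G$ is trivial. By Lemma~\ref{lem:kills},
$\tPerp G(S^0)$ is the fiber of the group completion
$F(X)\to\Omega\mathrm BF(X)$.
\end{example}

Each cotriple $C$ that we construct preserves fibers and annihilates
$n$-excisive functors. Hence $|C^{*+1}PG|$ is contractible, and there is
a canonical map $|C^{*+1}G|\to RG$. It is equivalent to the augmentation
\begin{equation}\label{eq:aug}
 |C^{*+1}RG|\to RG .
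\end{equation}
To say that $|C^{*+1}G(Y)|\to G(Y)\to PG(Y)$ is a fibration sequence is
to say that this map is an equivalence at $Y$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $F$ be any homotopy functor from pointed spaces to pointed spaces,
let $X$ be any pointed space, and let $G=L(F_X|_\Gamma)$.
\begin{enumerate}
\item There is a natural fibration sequence
\[
 |\tPerp^{*+1}G(S^0)|\to F(X)\to\Pnalg F(X).
\]
If $F$ has connected values or group values on coproducts of $X$, then
the map $|\Perp^{*+1}F(X)|\to|\tPerp^{*+1}G(S^0)|$ is an equivalence,
and $F(X)\to\Pnalg F(X)$ is surjective on $\pi_0$.
\item For every $k\ge n$,
\begin{equation}\label{eq:stage-k}
 |\Perp^{*+1}F^{(k)}(X)|\to F^{(k)}(X)\to\Pnalg F(X)
\end{equation}
is a fibration sequence, and its right hand map is surjective on $\pi_0$.
\end{enumerate}
The bound in \textup{(2)} is sharp. For every $n\ge1$ there is a reduced
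$F$, commuting with realizations and filtered colimits, for which
\eqref{eq:stage-k} at $X=S^0$ fails to be a fibration sequence for all
$0\le k<n$.
\end{theorem}

Only the $\Gamma$-space $F_X|_\Gamma$ enters, so in (1) and (2) the
source of $F$ may be any pointed category with finite coproducts. The
other nonempty fibers of $F(X)\to\Pnalg F(X)$ are described in
Theorem~\ref{thm:other-fibers}.

For the topological tower, recall Goodwillie's condition
$E_n(c,\kappa)$ \cite[4.1]{Cal2}. It asks that $F$ take every strongly
co-Cartesian $(n+1)$-cube whose initial edges are $k_i$-connective, with
all $k_i\ge\kappa$, to a $(\sum k_i-c)$-Cartesian cube. A functor is
\emph{stably $n$-excisive} if this holds for some $c$ and $\kappa$. All
analytic functors are stably $n$-excisive.

\begin{theorem}\label{thm:topological}
Suppose that $F$ satisfies $E_n(c,\kappa)$, and let $X$ be a
$j$-connective pointed space, $j\ge0$. If $k\ge1$, $j+k\ge\kappa$ and
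$(n+1)(j+k-1)\ge c$, then
\[
 |\Perp_{[k]}^{*+1}F_X(S^0)|\to F(X)\to P_nF(X)
\]
is a fibration sequence. In particular, one value of $k$ serves for all
$X$.
\end{theorem}

Two stronger statements that one might hope for are false.

\begin{proposition}\label{prop:no-go}\
\begin{enumerate}
\item There is no cotriple $C$ on homotopy functors, or on reduced
homotopy functors, such that $|C^{*+1}F|\to F\to\Pnalg F$ is a fibration
sequence for all $F$.
\item There is no cotriple $C$ on $\V$ that preserves countable products
and makes $|C^{*+1}G|\to G\to PG$ a fibration sequence for all $G$.
\end{enumerate}
\end{proposition}

The proof of the Main Theorem has two cases. In the first, $Y$ is
connected, and we show that $\Perp^{*+1}RG(Y)\to RG(Y)$ is a hypercover,
with an estimate for its matching maps. In the second, $Y$ is arbitrary.
Every matching map for $\tPerp$ at $Y$ is then a composite of base
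changes of matching maps for $\Perp$ at connected complexes, to which the
first case applies.

\section{Technical Conditions}\label{sec:technical}

\subsection{Fibers and realizations}

\begin{lemma}[{\cite[Lemma~5.2]{Wald}}]\label{lem:wald}
A levelwise fibration sequence of simplicial pointed spaces with
levelwise connected base realizes to a fibration sequence.
\end{lemma}

Call a cube of pointed spaces \emph{connected} if each of its faces,
including the vertices and the cube itself, has connected total fiber.

\begin{lemma}\label{lem:cubes}\
\begin{enumerate}
\item If every proper face of a cube $\mathcal X$ has connected total
fiber, then $\lim_{U\ne\emptyset}\mathcal X(U)$ is connected.
\item The total fiber commutes with the realization of a simplicial
object in connected cubes.
\item If $H\in\V$ has $c$-connective values, $c\ge1$, then every cube
$U\mapsto H(W\vee\bigvee_{i\notin U}Y_i)$ is connected, with
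$c$-connective total fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), build the limit by adding the nonempty subsets one at a time,
largest first. Adding $U$ gives a base change of
$\mathcal X(U)\to\lim_{V\supsetneq U}\mathcal X(V)$, whose fiber over the
basepoint is the total fiber of a proper face. By induction every stage
is connected.

For (2) and (3), induct on the dimension, writing the total fiber as the
fiber of the map between the total fibers of two opposite faces. In (2),
apply Lemma~\ref{lem:wald}. In (3), all faces are cubes of the same
form, and the map has a section. The fiber of such a map between
$c$-connective spaces is $c$-connective.
\end{proof}

\subsection{Algebras and hypercovers}

Give $\V$ the Day convolution $\otimes$ determined by the smash products
of source and target. It is closed symmetric monoidal, and its
commutative algebras are the lax symmetric monoidal functors
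\cite{Glasman}. Write $[-,-]$ for the internal hom and
$h_W=\Map_*(W,-)_+$. The functor $W\mapsto h_W$ is symmetric monoidal,
the unit is $\one=h_{S^0}$, and
\[
 [h_W,G](Y)\simeq G(Y\wedge W).
\]
In particular $T$ is an internal hom functor, a point of view developed
in \cite{ABFJ}.

A commutative algebra $B$ with unit $\eta:\one\to B$ gives a cotriple
$C_B=[B,-]$, whose resolution is $[B^{\otimes(*+1)},-]$. For $m\ge1$ let
\[
 \eta^{\square m}:\colim_{U\subsetneq\{1,\dots,m\}}B^{\otimes U}
 \to B^{\otimes m}
\]
be the $m$-fold pushout product of $\eta$, and put
$\mu^B_mG=[\eta^{\square m},G]$. This is the matching map in degree
$m-1$ of the augmented simplicial object $C_B^{*+1}G\to G$.

\begin{definition}
The cotriple $C_B$ \emph{covers $G$ at $Y$} if $\mu_m^BG(Y)$ is
surjective on $\pi_0$ for all $m\ge1$.
\end{definition}

\begin{lemma}\label{lem:hypercover}
If $C_B$ covers $G$ at $Y$, then $|C_B^{*+1}G(Y)|\to G(Y)$ is an
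equivalence.
\end{lemma}

\begin{proof}
The hypothesis says that $C_B^{*+1}G(Y)$ is a hypercover of the space
$G(Y)$. The realization of a hypercover is $\infty$-connective over its
base \cite[Lemma~6.5.3.11]{HTT}.
\end{proof}

The functor $A(Y)=Y^{\wedge(n+1)}$ is symmetric monoidal, hence a
commutative algebra. It is the total cofiber of the cube of functors
$(\prod_{i\notin U}Y)_+$, which are corepresented by
$\bigvee_{i\notin U}S^0$. Its unit $Y_+\to Y^{\wedge(n+1)}$ is the
diagonal, which is induced by the fold map. Therefore $C_A=\Perp$, with
counit $\epsilon$. A realization depends only on the face maps, so
$|C_A^{*+1}G|$ is the space considered in \cite{MO}. We abbreviate
$\mu^A_m$ to $\mu_m$.

\section{The remainder is highly connected}\label{sec:connectivity}

\begin{proposition}\label{prop:estimate}
Let $\sF$ be a $\Gamma$-space, let $G=L\sF$, and let $Y\in\W$ be
$j$-connective, $j\ge0$. Then $G(Y)\to G(*)$ is $j$-connective, and
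$G(Y)\to TG(Y)$ is $((n+1)j-n)$-connective. If $\sF$ has connected
values, the second map is $((n+1)j+1)$-connective.
\end{proposition}

\begin{proof}
For nonempty $V\in\PP$, consider
\[
 \gamma_V(\sF):\colim_{U\subsetneq V}L\sF(Y\wedge S(U))
 \to L\sF(Y\wedge S(V)).
\]
We claim that this map is $(|V|(j+1)-1)$-connective. Forget basepoints.
The construction preserves colimits in $\sF$, and $c$-connective maps are
closed under colimits, so we may take $\sF$ corepresentable. Then
$L\sF(Y)=Y^r$ for some $r$.

Give $Y$ a cell structure whose cells, apart from the basepoint, have
dimension at least $j$. The complex $Y\wedge S(V)$ is $Y$ with $|V|$
cones attached, and the cells in the open cones have dimension at least
$j+1$. The map $\gamma_V$ is the inclusion of a subcomplex of
$(Y\wedge S(V))^r$. Each missing cell has a factor in every open cone,
so has dimension at least $|V|(j+1)$. This proves the claim. The case
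$|V|=1$ is the first assertion.

If $\sF$ has connected values, it is the realization of its bar
resolution $(\Sigma\Omega)^{*+1}\sF$. Since $\gamma_V$ commutes with
suspension and realization, $\gamma_V(\sF)$ is then
$|V|(j+1)$-connective.

Now apply the higher Blakers--Massey theorem \cite[Theorem~2.5]{Cal2}. It
says that if each $\gamma_V$ is $k(V)$-connective, with $k$ monotone,
then the cube is $l$-Cartesian, where $l$ is the minimum of
$-n+\sum k(V_\alpha)$ over the partitions $\{V_\alpha\}$ of
$\{1,\dots,n+1\}$. In our two cases this minimum is $(n+1)j-n$ and
$(n+1)j+1$.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $f$ be a map in $\V$ that is $((n+1)j-c)$-connective at every
$j$-connective complex, for all $j\ge\kappa$. If $Y$ is $j$-connective
and $j+i\ge\kappa$, then $T^if(Y)$ is $((n+1)j-c+i)$-connective.
Consequently, if $G\to TG$ satisfies the hypothesis on $f$, then so do
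$G\to T^iG$ and $G\to PG$.
\end{lemma}

\begin{proof}
Smashing with $S(U)$, $U\neq\emptyset$, raises connectivity by one. A
limit over the nonempty elements of $\PP$ lowers the connectivity of a
map by at most $n$, the dimension of the nerve. So $T^if(Y)$ is
$((n+1)(j+i)-c-ni)$-connective. For the last assertion, note that up to
a permutation of the factors $T$, the map $T^iG\to T^{i+1}G$ is $T^i$
applied to $G\to TG$.
\end{proof}

\section{$\tPerp$ is a cotriple}\label{sec:cotriple}

We make the construction for any commutative algebra $B$ in $\V$. Let
$\mathcal Q\subset\PP\times\PP^{\mathrm{op}}$ be the poset of pairs
$U\subset V$, and form the coend
\[
 \widetilde B=\colim_{(U,V)\in\mathcal Q}B^{\otimes U}\otimes h_{S(V)}
 =\int^{U\in\PP}B^{\otimes U}\otimes h_{S(U)} .
\]
Then $[\widetilde A,-]$ is the functor $\tPerp$ of
Definition~\ref{def:tilde}.

\begin{theorem}\label{thm:cotriple}
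The object $\widetilde B$ is a commutative algebra, naturally in $B$.
Its unit $\tilde\eta$ is the structure map from the term
$U=V=\emptyset$, and there is a natural algebra map $\widetilde B\to B$.
\end{theorem}

\begin{proof}
Make $\PP$, $\PP^{\mathrm{op}}$ and $\mathcal Q$ symmetric monoidal by
union. The assignment $U\mapsto B^{\otimes U}$ is a functor from $\PP$ to
commutative algebras. In both of these categories the tensor product is
the coproduct, so this functor is lax symmetric monoidal.

Next, the undercategory $\W'=\W_{S^0/}$ is symmetric monoidal under the
smash product. The diagonal $\W'\to(\W')^{n+1}$ is symmetric monoidal.
Its left adjoint, the coproduct under $S^0$, is therefore oplax symmetric
monoidal (\cite[Corollary~7.3.2.7]{HA}, applied to the opposite
categories). Identify $V\in\PP$ with the tuple whose $i^{\text{th}}$
entry is $*$ for $i\in V$ and $S^0$ otherwise. In $\W'$ the object $S^0$
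is initial, $*$ is terminal, and there is no map $*\to S^0$. So this
identifies $\PP$ with a full symmetric monoidal subcategory. The
coproduct of the tuple is $S^0$ with $|V|$ cones attached, which is
$S(V)$. It follows that $V\mapsto h_{S(V)}$ is lax symmetric monoidal on
$\PP^{\mathrm{op}}$.

Thus $\widetilde B$ is the colimit of a lax symmetric monoidal functor
$\mathcal Q\to\V$. Such a colimit is a commutative algebra with the
stated unit, because the colimit functor is symmetric monoidal for Day
convolution \cite[\S3]{BMS}.

The multiplications $B^{\otimes U}\to B$ and the maps from the initial
object $S^0\to S(V)$ give a monoidal transformation to the constant
functor $B$. Since $\mathcal Q$ is contractible, its colimit is an
algebra map $\widetilde B\to B$.
\end{proof}

We define $\Perp_{[k]}$ to be the cotriple of the algebra obtained from
$A$ by $k$ applications of this construction.

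For $M\in\V$ and $U\in\PP$, let $U_!M$ be the $\PP$-diagram with value
$M$ on the sets containing $U$ and the zero object $0$ elsewhere. The
coend with $h_{S(-)}$ preserves colimits of diagrams, and takes $U_!M$ to
$M\otimes h_{S(U)}$.

\begin{lemma}\label{lem:kills}
For the zero algebra, $C_{\widetilde0}\simeq\Phi$. If $C_BG$ is trivial,
then $C_{\widetilde B}G\simeq\Phi G$. Hence every $\Perp_{[k]}$
annihilates $n$-excisive functors.
\end{lemma}

\begin{proof}
The diagram $U\mapsto0^{\otimes U}$ has value $\one$ at $\emptyset$ and
$0$ elsewhere. It is the cofiber of
$\colim_{U\ne\emptyset}U_!\one\to\emptyset_!\one$. So $\widetilde0$ is
the cofiber of $\colim_{U\ne\emptyset}h_{S(U)}\to\one$, which proves the
first assertion. If $[B,G]$ is trivial, then so is $[B^{\otimes U},G]$
for $U\ne\emptyset$, and $B\to0$ induces an equivalence
$[\widetilde0,G]\to[\widetilde B,G]$. Finally, both $\Perp$ and $\Phi$
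annihilate $n$-excisive functors.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that for all $m\ge1$ and all nonempty $U_1,\dots,U_m\in\PP$, the
map
\[
 \mu^B_sG\bigl(Y\wedge S(U_1)\wedge\dots\wedge S(U_m)\bigr),
 \qquad s=|U_1|+\dots+|U_m|,
\]
is surjective on $\pi_0$. Then $C_{\widetilde B}$ covers $G$ at $Y$. In
particular, if $C_B$ covers $G$ at all $(j+1)$-connective complexes, then
$C_{\widetilde B}$ covers $G$ at all $j$-connective complexes.
\end{proposition}

\begin{proof}
Order $\PP$ linearly, refining inclusion. The diagram
$U\mapsto B^{\otimes U}$ is obtained from $\emptyset_!\one$ by successive
pushouts, one for each nonempty $U$, along $U_!$ of the latching map at
$U$. That latching map is $\eta^{\square|U|}$. Taking coends shows that
$\tilde\eta$ is a finite composite of cobase changes of the maps
\[
 \eta^{\square|U|}\otimes h_{S(U)},\qquad U\ne\emptyset .
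\]
In each variable, the pushout product takes a composite of cobase changes
of given maps to a composite of cobase changes of their pushout products.
So $\tilde\eta^{\square m}$ is a finite composite of cobase changes of
the maps $\eta^{\square s}\otimes h_{S(U_1)\wedge\dots\wedge S(U_m)}$.
Applying $[-,G](Y)$ expresses $\mu_m^{\widetilde B}G(Y)$ as a finite
composite of base changes of the maps in the statement. Surjectivity on
$\pi_0$ is preserved by both operations.
\end{proof}

\section{Main Theorem, Case I: $Y$ connected}\label{sec:case1}

Write $KM=|\Perp^{*+1}M|$. Let $\KK$ be the class of functors $M\in\V$
with connected values for which $KM\to M$ is an equivalence. Recall that
a functor of several variables is \emph{multi-reduced} if it is trivial
whenever one variable is trivial.

\begin{lemma}\label{lem:K}\
\begin{enumerate}
\item $K$ preserves fibration sequences whose base has connected values.
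\item $\KK$ is closed under extensions, realizations and sequential
colimits.
\item If $M$ has connected values and is the diagonal of a multi-reduced
functor of $n+1$ variables, then $M\in\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Perp$ preserves fibers and sequential colimits. By
Lemma~\ref{lem:cubes}, it preserves connected values and commutes with
realizations of functors with connected values. Together with
Lemma~\ref{lem:wald}, this gives (1) and (2).

For (3), let $M(Y)=M'(Y,\dots,Y)$. Consider the cube whose vertex at $U$
is $M'$ evaluated with $*$ in the places $i\in U$ and $Y$ in the others.
Its total fiber is $M(Y)$. Including the $i^{\text{th}}$ variable as the
$i^{\text{th}}$ summand maps this cube to the one defining $\Perp M(Y)$,
and gives a natural section of $\epsilon$. Hence $KM\to M$ is a retract
of $K\Perp M\to\Perp M$. The latter is an equivalence, since
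$\Perp^{*+1}\Perp M$ has an extra degeneracy.
\end{proof}

The next proof resolves a strongly co-Cartesian cube by split cubes, a
device familiar from the stable theory \cite{BJM}.

\begin{proposition}\label{prop:connected}
Suppose that $H\in\V$ commutes with realizations and that $T^iH$ has
connected values for all $i\ge0$. Then $RH\in\KK$.
\end{proposition}

\begin{proof}
Let $I_\bullet$ be the simplicial cone on $\{1,\dots,n+1\}$ with a
disjoint basepoint added. Then $|I_\bullet/U_+|\simeq S(U)$, naturally in
$U$. In each degree, write $I_p=W_p\vee[n+1]$, and put
\[
 M_p(Y)=\tfib_U H\bigl(Y\wedge(I_p/U_+)\bigr)
 =\tfib_U H\Bigl((Y\wedge W_p)\vee\bigvee_{i\notin U}Y\Bigr).
\]
By Lemma~\ref{lem:cubes}, these cubes are connected,
$\Phi H\simeq|M_\bullet|$, and each $M_p$ has connected values and
commutes with realizations. Moreover $M_p$ is the diagonal of the
multi-reduced functor
\[
 (Y_1,\dots,Y_{n+1})\mapsto
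 \tfib_U H\Bigl((Y_1\wedge W_p)\vee\bigvee_{i\notin U}Y_i\Bigr).
\]
So $\Phi H$ lies in $\KK$ by Lemma~\ref{lem:K}, and it commutes with
realizations.

The fibration sequence $\Phi H\to H\to TH$ has connected base. Evaluated
on a simplicial object, it therefore remains a fibration sequence after
realization. A map of fibration sequences with connected bases that is an
equivalence on fibers and total spaces is an equivalence on bases. Hence
$TH$ commutes with realizations, and satisfies the hypotheses on $H$. By
induction, $\Phi T^iH\in\KK$ for all $i$.

The fibration sequences
\[
 \fib(H\to T^iH)\to\fib(H\to T^{i+1}H)\to\Phi T^iH
\]
now show that every $\fib(H\to T^iH)$ lies in $\KK$. Their colimit is
$RH$.
\end{proof}

\begin{corollary}[Mauer-Oats]\label{cor:MO}
If $F$ has connected values or group values on coproducts of $X$, then
\eqref{eq:MO} is a fibration sequence, surjective on $\pi_0$.
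\end{corollary}

\begin{proof}
Let $\sF=F_X|_\Gamma$. If $\sF$ has connected values, then so does
$L\sF$. The maps $L\sF\to T^iL\sF$ and $L\sF\to PL\sF$ are
$1$-connective by Proposition~\ref{prop:estimate} and
Lemma~\ref{lem:iterate}, so Proposition~\ref{prop:connected} applies.

If $\sF$ has group values, write $\sF\simeq\Omega\mathrm B\sF$. Then
$L\sF\simeq\Omega L\mathrm B\sF$ by Lemma~\ref{lem:wald}. So
$L\sF\to PL\sF$ is the loop of a $1$-connective map, and
$RL\sF\simeq\Omega RL\mathrm B\sF$. Apply the first case and
Lemma~\ref{lem:K}(1).
\end{proof}

To go further we need to control the matching maps.

\begin{lemma}\label{lem:matching}
Let $M\in\V$ have $c$-connective values, $c\ge1$.
\begin{enumerate}
\item If $m\le c$, then $\mu_mM$ is surjective on $\pi_0$.
\item If $M\in\KK$, then $\mu_mM$ is $c$-connective for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $ZM=\fib(\epsilon:\Perp M\to M)$. The map $\mu_mM$ goes from the
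initial vertex of an $m$-cube to the limit of the remaining vertices. By
the symmetry of $\otimes$, each $a$-dimensional face of this cube has
total fiber $\Perp^bZ^aM$ for some $b$. By Lemma~\ref{lem:cubes}(3),
$\Perp$ does not lower the connectivity of a functor with connected
values, so $Z$ lowers it by at most one. If $m\le c$, all proper faces
therefore have connected total fibers. The target of $\mu_mM$ is then
connected by Lemma~\ref{lem:cubes}(1), which proves (1).

Suppose that $M\in\KK$. All the functors $\Perp^{p+1}M$ are
$c$-connective, so Lemma~\ref{lem:wald} gives
$\Omega^cM\simeq|\Omega^c\Perp^{*+1}M|$. Hence $\epsilon$ is surjective
on $\pi_c$, and $ZM$ is $c$-connective. By Lemma~\ref{lem:K}(1),
\[
 KZM\simeq\fib(K\Perp M\to KM)\simeq ZM .
\]
So $ZM$ satisfies the same hypotheses as $M$, and every $\Perp^bZ^aM$ is
$c$-connective. Thus $\mu_mM$ has connected target and $c$-connective
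fiber $Z^mM$.
\end{proof}

\begin{proposition}\label{prop:case1}
Let $G=L\sF$ for an arbitrary $\Gamma$-space $\sF$, and let $Y$ be
$j$-connective, $j\ge1$. Then $\mu_mRG(Y)$ is $((n+1)j-n)$-connective for
all $m$. In particular, $\Perp$ covers $RG$ at every connected complex.
\end{proposition}

\begin{proof}
Let $\bar\sF$ be the fiber of $\sF\to\sF(*)$. Colimits of spaces commute
with base change, so $L\bar\sF$ is the fiber of $L\sF\to\sF(*)$. Since
$R$ preserves fibers and annihilates constant functors,
$RL\bar\sF\simeq RL\sF$. We may therefore assume that $\sF$ is reduced.

Let $H=G(Y\wedge-)$. It commutes with realizations. Every $Y\wedge W$ is
$j$-connective, so by Proposition~\ref{prop:estimate} and
Lemma~\ref{lem:iterate}, all $T^iH$ have connected values and $RH$ has
$((n+1)j-n)$-connective values. Proposition~\ref{prop:connected} gives
$RH\in\KK$. Apply Lemma~\ref{lem:matching}(2) to $RH=RG(Y\wedge-)$, and
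evaluate at $S^0$.
\end{proof}

\section{Main Theorem, Case II: General $Y$}\label{sec:case2}

\subsection{Proof of Main Theorem, parts (1) and (2)}

By Proposition~\ref{prop:case1}, $\Perp$ covers $RG$ at every connected
complex. By Proposition~\ref{prop:transfer}, $\tPerp$ covers $RG$ at every
complex. Lemma~\ref{lem:hypercover} shows that \eqref{eq:aug} is an
equivalence for $C=\tPerp$, and evaluation at $S^0$ gives the fibration
sequence in (1). The rest of (1) follows from Corollary~\ref{cor:MO},
since $\Perp\to\tPerp$ respects the augmentations.

For (2), note that $\mu_mT^kRG\simeq T^k\mu_mRG$. By
Proposition~\ref{prop:case1} and Lemma~\ref{lem:iterate}, this map is
$(k-n)$-connective at $S^0$ for $k\ge1$. So $\Perp$ covers $T^kRG$ at
$S^0$ when $k\ge n$. In view of \eqref{eq:TkR}, the sequence
\eqref{eq:stage-k} is a fibration sequence. Its right hand map is
equivalent to $T^k(G\to PG)$ at $S^0$. This is $(k-n)$-connective by
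Proposition~\ref{prop:estimate} and Lemma~\ref{lem:iterate}, hence
surjective on $\pi_0$. \qed

\subsection{Proof of Theorem~\ref{thm:topological}}

Let $G=F_X\in\V$, so that $PG(S^0)=P_nF(X)$. If $W$ is $l$-connective and
$j+l\ge\kappa$, then $G(W)\to TG(W)$ is $((n+1)(j+l)-c)$-connective by
$E_n(c,\kappa)$. By Lemma~\ref{lem:iterate}, so is the space $RG(W)$.

Let $Y$ be $(k-1)$-connective, and let
$Y'=Y\wedge S(U_1)\wedge\dots\wedge S(U_m)$, with $m\geq1$ and all $U_a$
nonempty. The values of $RG(Y'\wedge-)$ are
$((n+1)(j+k-1+m)-c)$-connective, and
\[
 (n+1)(j+k-1+m)-c\ \ge\ (n+1)m\ \ge\ |U_1|+\dots+|U_m| .
\]
Lemma~\ref{lem:matching}(1) therefore verifies the hypothesis of
Proposition~\ref{prop:transfer}. So $\Perp_{[1]}$ covers $RG$ at all
$(k-1)$-connective complexes. After $k-1$ further applications of that
proposition, $\Perp_{[k]}$ covers $RG$ at $S^0$. \qed

\subsection{The other fibers}

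Since $\Pnalg F(X)$ need not be connected or an $H$-space, the fibers of
$F(X)\to\Pnalg F(X)$ may differ from one another. Let
$G=L(F_X|_\Gamma)$ and $x\in F(X)=G(S^0)$. The images of $x$ make $G$
into a functor $G_x$ from $\W'=\W_{S^0/}$ to pointed spaces.

The cube $S(-)$ and its oplax structure were constructed in $\W'$. So the
construction $B\mapsto\widetilde B$, the first two assertions of
Lemma~\ref{lem:kills}, and Proposition~\ref{prop:transfer} hold verbatim
for functors on $\W'$. Applying the construction once and twice to the
zero algebra gives cotriples $\Phi$ and $\widetilde\Phi$ on these
functors. Both annihilate $PG_x$.

\begin{theorem}\label{thm:other-fibers}
For every $F$, $X$ and $x$, the fiber of $F(X)\to\Pnalg F(X)$ over the
image of $x$ is $|\widetilde\Phi^{*+1}G_x(S^0)|$.
\end{theorem}

\begin{proof}
The estimates of \S\ref{sec:connectivity} concern all fibers, so $RG_x$
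is $((n+1)j-n)$-connective at $j$-connective complexes. For the zero
algebra, the $s^{\text{th}}$ matching map is $*\to\Omega^{s-1}RG_x$. It
is surjective on $\pi_0$ wherever $RG_x$ is $s$-connective. If $Y$ is
connected, the complex in Proposition~\ref{prop:transfer} is
$(m+1)$-connective, and $(n+1)(m+1)-n>(n+1)m\ge s$. So $\Phi$ covers
$RG_x$ at all connected complexes. A second application of the
proposition shows that $\widetilde\Phi$ covers $RG_x$ at $S^0$.
\end{proof}

\section{Fewer than $n$ steps do not suffice}\label{sec:sharp}

We first find a functor $N$ with the required bad behavior, without
asking that it come from a $\Gamma$-space. We then place $N$ inside a
larger functor, which we approximate by a $\Gamma$-space. Homology has
coefficients in $\Ftwo$ unless otherwise stated.

\subsection{A functor with nonconnective derivative}

For a spectrum $E$ with $\Sigma_{n+1}$-action, let
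$\bD_E(Y)=(E\wedge Y^{\wedge(n+1)})_{h\Sigma_{n+1}}$. This functor is
$(n+1)$-homogeneous, and $\Perp\bD_E(Y)\simeq E\wedge Y^{\wedge(n+1)}$
\cite[\S3]{Cal3}. Let $E_0=\Sigma^{-n}H\Ftwo$ with trivial action, and put
$\bD=\bD_{E_0}$.

\begin{lemma}\label{lem:D}
Let $0\le k<n$. Then $KT^k\Omega^\infty\bD(S^0)$ is contractible, while
$\pi_2\bD(S^0)\to\pi_2T^k\bD(S^0)$ is injective and has nonzero source.
\end{lemma}

\begin{proof}
The spectrum
$\Theta=\lim_{U\ne\emptyset}\Sigma^\infty S(U)^{\wedge(n+1)}$ is
$1$-connective, being a limit of $(n+1)$-connective spectra over a poset
of dimension $n$. The total cofiber of the cube
$U\mapsto S(U)^{\wedge(n+1)}$ consists of the cells having one factor in
each of the $n+1$ edges. It is a wedge of $(n+1)$-spheres, permuted
simply transitively by $\Sigma_{n+1}$. So there is an equivariant
fibration sequence
\[
 \Sigma^\infty(\Sigma_{n+1})_+\to\mathbb S\to\Theta ,
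\]
and the homology of $\Theta$ is concentrated in degree $1$.

We have $T^i\bD\simeq\bD_{E_i}$, where $E_i=E_0\wedge\Theta^{\wedge i}$
has homotopy only in degree $i-n$. For $J\in\Gamma$, the space
$\Perp T^k\Omega^\infty\bD(J)\simeq
\Omega^\infty(E_k\wedge J^{\wedge(n+1)})$ is therefore contractible. This
gives the first assertion. The fiber of
$T^i\bD(S^0)\to T^{i+1}\bD(S^0)$ is $E_i$, whose $\pi_2$ vanishes for
$i<n$. Finally, $\pi_2\bD(S^0)=H_{n+2}(\Sigma_{n+1})$ is nonzero because
$\Sigma_2$ is a retract of $\Sigma_{n+1}$.
\end{proof}

Choose $0\ne\xi\in\pi_2\bD(S^0)$. Since $\bD$ is reduced, $\xi$ extends
to a natural map $\Sigma^2\Sigma^\infty Y\to\bD(Y)$. Let $\bN$ be its
cofiber, and let $N=\Omega^\infty\bN$. Then $N$ is $(n+1)$-excisive, and
\[
 PN(Y)\simeq Q\Sigma^3Y,\qquad
 RN\simeq D_{n+1}N\simeq\Omega^\infty\bD ,
\]
where $D_{n+1}$ is the fiber of $P_{n+1}\to P_n$. A generator
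$\zeta\in\pi_3PN(S^0)$ has boundary $\xi$. For connected $Y\in\W$, the
spectrum $\bN(Y)$ is $1$-connective and of finite type, and its $\pi_1$
is a finite $2$-group.

\subsection{Approximation by $\Gamma$-spaces}

Fix $r\ge1$. Regard $y\in Y^r$ as a pointed map $[r]\to Y$, and write
$Y/y$ for its homotopy cofiber. Let $M$ be a functor of pairs $(Y,y)$,
that is, a functor on $\W_{[r]/}$, with values in unpointed spaces or in
spectra. For $Y\in\W$ and $J\in\Gamma$, define
\[
 \sG_M(Y)=\colim_{y\in Y^r}M(Y,y),\qquad
 \sF_M(J)=\coprod_{y\in J^r}M(\im y,y).
\]
The inclusions $\im y\subset J$ give a map $\sF_M\to\sG_M|_\Gamma$, and
hence a map
\[
 \phi_M:L\sF_M\to\sG_M .
\]
This construction commutes with colimits in $M$ and with
$\Sigma^\infty_+$. For a functor $M$ on $\W$, we use the same notation
for the construction applied to $(Y,y)\mapsto M(Y/y)$. Note that
$(\im y)/y$ is always connected.

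Say that $M$ is \emph{$s$-good} if, for every connected $Y$, the relative
homology of $\phi_M(Y)$ vanishes in degrees at most $s$. This property is
preserved by colimits, and by extensions of functors to spectra.

\begin{lemma}\label{lem:powers}
The functor $Y\mapsto Y^m$ on $\W$ is $(r-m)$-good.
\end{lemma}

\begin{proof}
The cofiber $Y/y$ is the realization of a bar construction whose
$p^{\text{th}}$ term is $Y$ with $rp$ points added. So $(Y/y)^m$ is a
realization of disjoint unions of the functors of pairs
$M(Y,y)=Y^l$, $l\le m$. It suffices to treat these.

Take $Y$ to be the realization of a connected finite simplicial set. Then
$\phi_M(Y)$ is the inclusion of the subcomplex
\[
 \Delta=\{(y,z)\in Y^r\times Y^l: z_a\in\im y\text{ for all }a\}.
\]
Its complement is the union of the $l$ open sets
$O_a=\{z_a\notin\im y\}$. Let $O_I=\bigcap_{a\in I}O_a$, with
$I\ne\emptyset$. Each fiber of the projection $O_I\to Y^l$ is either
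empty or equal to $(Y\setminus\{z_a:a\in I\})^r$. Since $Y$ is connected,
$H^0_c(Y\setminus\{z_a:a\in I\})=0$. By the K\"unneth theorem, the
compactly supported cohomology of each fiber vanishes below degree $r$.
By the Leray spectral sequence with compact supports, so does that of
$O_I$. The Mayer--Vietoris sequence now gives
\[
 H^q(Y^{r+l},\Delta)=H^q_c\Bigl(\bigcup_aO_a\Bigr)=0
 \qquad\text{for }q\le r-l. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:N-good}
If $r\ge(2n+2)s$, then $N$ is $s$-good.
\end{lemma}

\begin{proof}
The functor $\Sigma^\infty Y^{\wedge m}$ is built by colimits from the
functors $\Sigma^\infty_+Y^l$ with $l\le m$, so it is $(r-m)$-good. The
functor $\bN$ is built by colimits from
$\Sigma^{-n}\Sigma^\infty Y^{\wedge m}$ with $m\le n+1$. Hence
$(\bN^{\wedge d})_{h\Sigma_d}$ is built from
$\Sigma^{-dn}\Sigma^\infty Y^{\wedge m}$ with $m\le d(n+1)$. It is
therefore $(r-d(2n+1))$-good, and in particular $s$-good for
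$0\le d\le s$.

The Goodwillie tower of $\Sigma^\infty\Omega^\infty$ has layers
$E\mapsto(E^{\wedge d})_{h\Sigma_d}$, and converges for $1$-connective
$E$ \cite[\S6.2]{Kuhn}. So $\Sigma^\infty_+N$ is a finite extension of
the functors just considered and of a functor $M$ that is
$(s+1)$-connective on connected complexes. For connected $Y$, both ends
of $\phi_M(Y)$ are colimits of values of $M$ on connected complexes. So
$M$ is $s$-good too.
\end{proof}

Point $\sF_N$ and $\sG_N$ using the constant map $y$ and the basepoint of
$N$. Both take the value $N(\Sigma[r])$ at $*$. Let $\sF$ and $\sG$ be
their fibers over this space. Then $\sF$ is a reduced $\Gamma$-space. As
in the proof of Proposition~\ref{prop:case1}, $L\sF$ is the fiber of
$L\sF_N\to N(\Sigma[r])$, so $\phi_N$ induces $\phi:L\sF\to\sG$.

Projection to $Y^r$ gives a natural fibration sequence
\begin{equation}\label{eq:split}
 N_1(Y)\to\sG(Y)\to Y^r,\qquad
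 N_1(Y)=\fib\bigl(N(Y\vee\Sigma[r])\to N(\Sigma[r])\bigr).
\end{equation}
The basepoints of $N$ provide a natural section. Also $N$ is a natural
retract of $N_1$, so we have a map $\iota:N\to\sG$.

\begin{lemma}\label{lem:two-local}
Let $r\ge(2n+2)s$, and let $Y$ be simply connected. Then $\phi(Y)$ is a
map of simply connected spaces that becomes $s$-connective after
localization at $2$.
\end{lemma}

\begin{proof}
The base $N(\Sigma[r])$ is connected, and its fundamental group $\pi$ is
a finite $2$-group. The augmentation ideal of $\Ftwo[\pi]$ is nilpotent,
so a nonzero $\Ftwo[\pi]$-module has nonzero coinvariants. By the
relative Serre spectral sequence, the lowest nonzero relative homology
group of $\phi(Y)$ thus gives a nonzero relative homology group of
$\phi_N(Y)$ in the same degree. By Lemma~\ref{lem:N-good}, that degree
exceeds $s$.

The space $L\sF(Y)$ is simply connected by
Proposition~\ref{prop:estimate}. The cells of
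$(Y\vee\Sigma[r])^{\wedge(n+1)}$ outside $(\Sigma[r])^{\wedge(n+1)}$ may
be taken to have dimension at least $n+2$. So $N_1(Y)$, and hence
$\sG(Y)$, is simply connected and of finite type. Each $\sF(J)$ is a
finite disjoint union of connected infinite loop spaces of finite type,
so $L\sF(Y)$ has finite type too. The relative integral homology groups
of $\phi(Y)$ in degrees at most $s$ are therefore finite of odd order.
Apply the Whitehead theorem to the $2$-localizations.
\end{proof}

\subsection{Proof of Main Theorem, sharpness}

The class $\zeta$ comes from $\pi_3T^iN(S^0)$ for some $i\ge2$. Put
$s=ni+3$ and $r=(2n+2)s$, and form $\sF$, $\sG$ and $\phi$ as above. Let
$\Psi$ be the fiber of $\phi$.

The space $T^i\Psi(S^0)$ is a limit, over a finite poset of dimension
$ni$, of values of $\Psi$ on simply connected complexes $Y$. So
$\pi_2T^i\Psi(S^0)$ is a finite extension of subquotients of finite
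products of groups $\pi_q\Psi(Y)$ with $2\le q\le ni+2$. By
Lemma~\ref{lem:two-local}, all its elements have odd order. Hence an odd
multiple of $\iota_*\zeta$ lifts to a class
$\zeta'\in\pi_3PL\sF(S^0)$. Since $2\xi=0$, its boundary
$\xi'\in\pi_2RL\sF(S^0)$ satisfies $\phi_*\xi'=\iota_*\xi$.

The functor $D_{n+1}$ preserves fibration sequences, and the
$(n+1)$-homogeneous functors form a stable category
(\cite[Theorem~2.1]{Cal3}, \cite[\S6.1.2]{HA}). Since \eqref{eq:split}
has a section, $D_{n+1}N_1\to D_{n+1}\sG$ has a retraction, and therefore
so does $D_{n+1}\iota$. The composite
\[
 \theta:RL\sF\to R\sG\to D_{n+1}\sG\to D_{n+1}N\simeq\Omega^\infty\bD
\]
is a natural transformation taking $\xi'$ to $\xi$.

Let $0\le k<n$. By Lemma~\ref{lem:D}, $T^k\theta$ is nonzero on $\pi_2$
at $S^0$. By the same lemma, the composite
\[
 KT^kRL\sF(S^0)\to T^kRL\sF(S^0)\xrightarrow{T^k\theta}
 T^k\Omega^\infty\bD(S^0)
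\]
factors through a contractible space, namely
$KT^k\Omega^\infty\bD(S^0)$. So the first map is not surjective on
$\pi_2$.

Let $F$ be the left Kan extension of $\sF$ to all pointed spaces. It is
reduced, and commutes with realizations and filtered colimits. We have
shown that, for this $F$ and $X=S^0$, \eqref{eq:stage-k} is not a
fibration sequence. \qed

\section{Two cotriples that do not exist}\label{sec:no-go}

\begin{proof}[Proof of Proposition~\ref{prop:no-go}]
For (1), let $F(X)$ be the free $E_\infty$-space on the pointed set
$\pi_0X$, with the basepoint as unit. Thus $F$ is reduced, and
$F(S^0)=\coprod_m\mathrm B\Sigma_m$. The space $L(F_X|_\Gamma)(Y)$ is the
free $E_\infty$-space on $\pi_0X\wedge Y$, which is $Q(\pi_0X\wedge Y)$
for connected $Y$ \cite[\S3]{Segal}. So
$\Pnalg F(X)\simeq Q(\pi_0X)$. The map $F\to\Pnalg F$ is injective on
$\pi_0$, and the basepoint component of $F$ is contractible.

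Suppose that $C$ exists. The counit $\epsilon:CF\to F$ must land in the
basepoint component, so it factors through the trivial functor $*$. The
comultiplication is a section of $C\epsilon$, so $C(*)\to CF$ has a
section. It also has a retraction, induced by $F\to*$, and so it is an
equivalence. Hence $|C^{*+1}F|\simeq|C^{*+1}(*)|$, which is contractible
by the assumption on $C$. But the fiber of $F(S^0)\to\Pnalg F(S^0)$ is
$\Omega QS^0$, a contradiction.

For (2), let $G_k(Y)$ be the $k^{\text{th}}$ Postnikov truncation of
$\Omega^\infty(H\mathbb Z\wedge Y)$. It is trivial on $(k+1)$-connective
complexes, so $PG_k$ is trivial. If $C$ exists, then
$CG_k(S^0)\to G_k(S^0)=\mathbb Z$ is surjective on $\pi_0$ for every $k$.
Let $G=\prod_kG_k$. Since $C$ preserves this product, the point
$(1,1,\dots)\in G(S^0)$ lifts to $CG(S^0)$. It therefore becomes trivial
in $\pi_0PG(S^0)$, and hence in $\pi_0T^iG(S^0)$ for some $i$. But $G_i$
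agrees with the linear functor $\Omega^\infty(H\mathbb Z\wedge-)$ on
complexes of dimension at most $i$. So $G_i(S^0)\to T^iG_i(S^0)$ is an
equivalence, again a contradiction.
\end{proof}

\end{document}
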